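\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\def\Fix{\mathsf{Fix}}
\def\cl{\mathsf{cl}}
\def\id{\mathsf{id}}
\def\cC{\mathcal C}
\def\cE{\mathcal E}
\def\cI{\mathcal I}
\def\cJ{\mathcal J}
\def\cS{\mathcal S}
\def\bF{\mathbb F}
\def\bZ{\mathbb Z}
\def\ba{\mathbf a}
\def\bb{\mathbf b}
\let\ld=\lambda
\let\sg=\sigma
\let\ve=\varepsilon
\let\vf=\varphi
\let\sse=\subseteq
\def\phom#1{\#_p\mathsf{Hom}(#1)}
\def\parthom#1{\#_p\mathsf{PartHom}(#1)}
\def\pcsp#1{\#_p\mathsf{CSP}(#1)}
\def\BIS{\#_pBIS_{\mu_1,\mu_2}}
\newcommand{\prob}[3]{\begin{description}[itemsep=0pt,parsep=0pt]
\item[Name:] #1 \item[Input:] #2 \item[Output:] #3 \end{description}}

\begin{document}

\title{Counting Hypergraph Homomorphisms\\ Modulo a Prime Number}
\author{Claude}
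\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Faben and Jerrum conjectured, and Bulatov and Kazeminia proved, that counting homomorphisms to a graph modulo a prime $p$ has the same classification as exact counting, once the automorphisms of order $p$ are removed. We study the problem for $r$-uniform hypergraphs, $r\ge3$, and find that it depends on whether $p$ divides $r$. If it does, we classify all targets. The problem is polynomial time solvable when every component of the reduced target is given by an equation over an abelian group, with multiplicities forming a quadratic function, and it is $\#_p$P-complete otherwise. The same classification holds for every prime when the target is linear or reflexive. If $p$ does not divide $r$, we show that every counting constraint satisfaction problem modulo $p$ is equivalent to counting homomorphisms to one simple $r$-uniform hypergraph. In particular, the parity conjecture of Faben and Jerrum is true in every even arity and fails in every odd arity $r\ge3$. The main tool is a description of the automorphisms of direct powers of a hypergraph.
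\end{abstract}

\section{Introduction}

By an \emph{$r$-graph} we mean a finite set with a symmetric $r$-ary relation, that is, an $r$-uniform hypergraph whose edges may repeat vertices. The case $r=2$ gives graphs with loops. For larger $r$, homomorphisms to a fixed $r$-graph express colourings and independent sets of hypergraphs, systems of linear equations, and spin systems in which $r$ sites interact at a time.

Exact counting of such homomorphisms was classified by Dyer and Greenhill \cite{DG} for $r=2$, and by Dyer, Goldberg and Jerrum \cite{DGJ} for $r\ge3$. In the latter case the easy targets are built from the relations $x_1+\dots+x_r=a$ over finite abelian groups. The problem is polynomial time solvable if every component with an edge arises from such a relation by replacing all group elements with the same number of copies, and it is \#P-hard otherwise.

We are interested in the number $\hom(G,H)$ of homomorphisms modulo a prime $p$.

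\prob{$\phom H$}{an $r$-graph $G$}{$\hom(G,H)\pmod p$.}

\noindent
Here cancellation creates new easy cases. If $H$ has an automorphism of order $p$, then the homomorphisms that leave its set of fixed points fall into orbits of size $p$. So one may pass to the fixed points, and repeat.

\begin{lemma}[\cite{FJ,BK22}]\label{lem:reduced}
Every $r$-graph $H$ has an induced subhypergraph $H^{*p}$, unique up to isomorphism, that has no automorphism of order $p$ and satisfies $\hom(G,H)\equiv\hom(G,H^{*p})\pmod p$ for all $G$.
\end{lemma}

The \emph{Faben--Jerrum criterion} predicts that $\phom H$ is $\#_p$P-complete whenever exact counting for $H^{*p}$ is \#P-hard. It was conjectured for graphs and $p=2$ in \cite{FJ}. For arbitrary primes it was established for trees by G\"obel, Lagodzinski and Seidel \cite{GLS}, for square-free graphs by Kazeminia and Bulatov \cite{KB19}, and for all graphs by Bulatov and Kazeminia \cite{BK22}. Much less is known about the problem $\pcsp\cS$ of counting homomorphisms to a general finite relational structure $\cS$ modulo $p$; see \cite{GHLX} for two-element domains and \cite{KB25,BK25} for later work. The proof in \cite{BK22} rests on a description of the automorphisms of direct products of graphs. Kazeminia and Bulatov \cite{KB25} identify the lack of such a description as a main obstacle beyond graphs, and show that both the description and the criterion fail for digraphs.

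In this paper we treat $r$-graphs with $r\ge3$. Two vertices are \emph{twins} if either can replace the other in any position of any edge. A class of twins in $H^{*p}$ has fewer than $p$ elements. Contract every class to a vertex $x$, and record its size as a weight $\ld(x)\in\bF_p^\times$. The components of the result that contain an edge are the \emph{$p$-components} of $H$. A weighted $r$-graph is \emph{quadratic} if its vertices form an abelian group, its edges are the solutions of an equation $x_1+\dots+x_r=a$, and for all $b,c$ the value
\[
\frac{\ld(x+b+c)\,\ld(x)}{\ld(x+b)\,\ld(x+c)}
\]
does not depend on $x$. An $r$-graph is \emph{simple} if no edge repeats a vertex, \emph{linear} if moreover two edges share at most one vertex, and \emph{reflexive} if $(x,\dots,x)$ is an edge for every $x$.

\begin{theorem}\label{the:main}
Let $r\ge3$, let $p$ be a prime, and let $H$ be an $r$-graph. Suppose that $p$ divides $r$, or that $H$ is linear, or that $H$ is reflexive. If every $p$-component of $H$ is quadratic, then $\phom H$ is solvable in polynomial time. Otherwise it is $\#_p$P-complete.
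\end{theorem}

For $p=2$ all weights equal $1$, so the Faben--Jerrum criterion is correct for every even $r$. For an odd $p$ dividing $r$ it misses the nonconstant quadratic weights. An example is the equation $x_1+\dots+x_r=0$ over $\bZ_2$, with one copy of $0$ and $p-1$ copies of $1$. A quadratic $r$-graph is never simple. So for a simple $H$ covered by the theorem, such as a Steiner triple system, the problem is hard as soon as $H^{*p}$ has an edge.

We do not classify all $r$-graphs when $p$ does not divide $r$. Our second result shows that this task is the same as classifying all relational structures.

\begin{theorem}\label{the:universal}
Let $r\ge3$ and let $p$ be a prime not dividing $r$. For every finite relational structure $\cS$ there is a simple $r$-graph $H$ such that $\phom H$ and $\pcsp\cS$ are polynomial time equivalent.
\end{theorem}

If $\cS$ is trivial, the construction gives a simple $H$ such that $\phom H$ is easy although $H^{*p}$ has an edge. By \cite{DGJ}, the criterion therefore fails for simple $r$-graphs whenever $p\nmid r$.

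We now describe the method. As in \cite{BK22}, we obtain gadgets by M\"obius inversion in a direct power $H^n$, and this requires control of the automorphisms of $H^n$ of order $p$. For graphs, the automorphisms of a power essentially permute its factors. This is false for hypergraphs, since a power of a linear equation has a whole matrix group of automorphisms. We prove that this is the only new phenomenon: up to translations by an abelian group, the \emph{centre} of $H$, the automorphisms act as permutations of coordinates (Theorem~\ref{the:structure}). The translations turn out to be harmless except in one configuration, which we call \emph{exceptional} (Definition~\ref{def:exceptional}).

\begin{theorem}\label{the:technical}
Let $r\ge3$ and let $p$ be any prime. If some $p$-component of an $r$-graph $H$ is neither quadratic nor exceptional, then $\phom H$ is $\#_p$P-complete.
\end{theorem}

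The exceptional configuration is also what drives the proof of Theorem~\ref{the:universal}.

Several older ideas enter the argument. The centre is the relational analogue of Harrison's centre of a form of higher degree \cite{Ha}. Uniqueness of decompositions up to central maps is modelled on the Krull--Schmidt theory of J\'onsson and Tarski \cite{JT}, and commuting decomposition operations go back to McKenzie \cite{McK}. Comparing two instances of one term with different parameters is the technique of twin polynomials from universal algebra.

\section{Preliminaries}

Fix $r\ge3$ and a prime $p$. All reductions are polynomial time Turing reductions. The class $\#_p$P consists of the functions of \#P taken modulo $p$, and it contains $\phom H$.

\textbf{Hypergraphs.}
We write $H=(V,R)$, where $R\sse V^r$ is closed under permuting positions. For $P\in V^{r-1}$ let $N(P)=\{x:(x,P)\in R\}$. Thus two vertices are twins when they lie in the same sets $N(P)$. Vertices $x,y$, possibly equal, are \emph{adjacent} if they occupy two different positions of an edge. We call $H$ \emph{connected} if it has an edge and its adjacency graph is connected. That graph then has a closed walk of length~3. Hence a direct product of connected $r$-graphs is connected. If the factors are also twin-free, so is the product.

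\textbf{Weights.}
A \emph{weighted} $r$-graph carries a function $\ld:V\to\bF_p^\times$. Isomorphisms must preserve weights, and weights multiply in direct products. The \emph{blow-up} $\widehat H$ is the unweighted $r$-graph in which $x$ is replaced with $\ld(x)\in\{1,\dots,p-1\}$ twins.

\textbf{Gadgets.}
Let $G$ be an $r$-graph in which some vertices are \emph{pinned} to vertices of a weighted $r$-graph $H$. A homomorphism $\vf:G\to H$ must respect the pins, and its weight is the product of $\ld(\vf(v))$ over the unpinned vertices $v$. A \emph{gadget} $\cJ$ is such a $G$ with a tuple of $k$ \emph{roots}, which may be pinned or repeated. For $C\sse V^k$ let $\cJ(C)\in\bF_p$ be the total weight of the homomorphisms that send the roots into $C$.

A gadget is \emph{proper} if its roots are distinct and unpinned. A relation is \emph{definable} if it equals $\{a:\cJ(a)\ne0\}$ for a proper gadget $\cJ$. Gluing along roots and pinning roots show that definable relations are closed under conjunction and under substitution of constants. A relation $Q\sse V^k\times V^l$ is \emph{rectangular} if $(a,c),(a,d),(b,d)\in Q$ implies $(b,c)\in Q$.

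\textbf{Powers.}
Let $W$ be an induced subhypergraph of $H^n$ containing the \emph{diagonal}, which consists of the vertices $\bar x=(x,\dots,x)$. We evaluate a gadget in $W$ by reading a pin to $x$ as a pin to $\bar x$, and write $\cJ_W(C)$ for the value on $C\cap W^k$. Clearly
\begin{equation}\label{eq:product}
\cJ_{H^n}(C_1\times\dots\times C_n)=\cJ(C_1)\cdots\cJ(C_n).
\end{equation}
Let $\Gamma(W)$ be the group of automorphisms of $W$ that fix the diagonal pointwise, and let $\Gamma_n=\Gamma(H^n)$. If $\tau\in\Gamma(W)$ has order $p$ and preserves $C\cap W^k$, then counting orbits gives
\begin{equation}\label{eq:fix}
\cJ_W(C)=\cJ_{\Fix(\tau)}(C),
\end{equation}
where $\Fix(\tau)$ is induced on the fixed points of $\tau$.

\section{Outline of the proof}\label{sec:outline}

We start with the algorithm. Cai, Chen and Lu \cite[Section~12]{CCL} showed that for a fixed prime power $D$ and a given quadratic polynomial $f$, the sum $\sum_{x\in\bZ_D^n}e^{2\pi i f(x)/D}$ can be computed exactly in polynomial time. By Chinese remaindering the same is true for any fixed $D$.

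\begin{lemma}\label{lem:easy}
If all $p$-components of $H$ are quadratic, then $\phom H$ is solvable in polynomial time.
\end{lemma}

\begin{proof}
It suffices to find the total weight of the homomorphisms from a connected input to one $p$-component, with group $A$. Write $\ld=\gamma^{\ell}$, where $\gamma$ generates $\bF_p^\times$, and fix a surjection $\bZ^m\to A$. The second differences of $\ell$ are constant. By Newton's formula, $2\ell$ is given modulo $2(p-1)$ by an integer quadratic polynomial on $\bZ^m$. Replace $\gamma$ with $\zeta=e^{2\pi i/(p-1)}$, and express each edge equation as an average over the characters of $A$. The total weight becomes a known rational multiple of a sum as above with $D=2(p-1)|A|$. It lies in $\bZ[\zeta]$, and we apply the ring homomorphism $\zeta\mapsto\gamma$.
\end{proof}

Next we define the exceptional case. Let $H=(V,R,\ld)$ be connected and twin-free. Its \emph{centre} $Z$ is the set of permutations $b$ of $V$ such that
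\[
(bx,y,z,\dots)\in R\iff(x,by,z,\dots)\in R.
\]
So $b$ can be moved between any two positions. For $b,c\in Z$, the tuples starting with $(bcx,y,z)$, $(x,by,cz)$ and $(cbx,y,z)$, and agreeing elsewhere, are edges simultaneously. Since $H$ is twin-free, $bc=cb$, and it follows that $Z$ is an abelian group. We write $x+b$ for $bx$. Moving all translations to one position, we see that
\begin{equation}\label{eq:centre}
\text{adding $(b_1,\dots,b_r)\in Z^r$ preserves $R$}\iff b_1+\dots+b_r=0 .
\end{equation}
A nonzero element of $Z$ may fix some vertices. Let $Z_0$ be the subgroup of the elements of $Z$ that preserve $\ld$ and whose order is a power of $p$.

\begin{definition}\label{def:exceptional}
$H$ is \emph{exceptional} if there is a nonzero map $g:V\to Z_0$ that sums to zero on every edge and satisfies $x+g(x)=x$ for all $x$.
\end{definition}

For example, let $p=2$ and take the 3-graph on $\{0,1,u\}$ with edges $000$, $011$, $uu0$, $uu1$. The transposition $b$ of $0$ and $1$ lies in the centre, and we can set $g(u)=b$ and $g(0)=g(1)=0$.

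\begin{lemma}\label{lem:nonexceptional}
Under the hypotheses of Theorem~\ref{the:main}, no $p$-component is exceptional. If $p\mid r$, then every $p$-component has $Z_0=0$.
\end{lemma}

\begin{proof}
A $p$-component has no automorphism of order $p$, because it would lift to $H^{*p}$. If $p\mid r$, then by \eqref{eq:centre} an element of $Z_0$ of order $p$ would be such an automorphism. If $p\nmid r$ and $H$ is reflexive, then $rg(x)=0$ forces $g=0$. Finally, let $H$ be linear. If $b\in Z$ fixes $x$ and $(x,y,z,\dots)$ is an edge, then so is $(x,y+b,z,\dots)$, and linearity gives $y+b=y$. By connectivity $b=0$, so again $g=0$.
\end{proof}

Theorem~\ref{the:main} thus follows from Theorem~\ref{the:technical}. For the latter we use two auxiliary problems.

\prob{$\parthom H$, for a weighted $r$-graph $H$}{an $r$-graph $G$ with pins}{the total weight of the homomorphisms from $G$ to $H$.}

\prob{$\BIS$}{a bipartite graph with parts $U_1,U_2$}{$\sum_I\mu_1^{|I\cap U_1|}\mu_2^{|I\cap U_2|}\pmod p$, summed over the independent sets $I$.}

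\begin{theorem}[\cite{GLS}]\label{the:bis}
For $\mu_1,\mu_2\in\bF_p^\times$ the problem $\BIS$ is $\#_p$P-complete.
\end{theorem}

\begin{theorem}[\cite{BK22}]\label{the:pins}
If a finite relational structure $\cS$ has no automorphism of order $p$, then $\pcsp\cS$ with pins reduces to $\pcsp\cS$.
\end{theorem}

Let $H_0$ be a $p$-component of $H$ that is neither quadratic nor exceptional. We show that
\begin{equation}\label{eq:chain}
\BIS\le\parthom{H_0}\le\phom{H^{*p}}\le\phom H
\end{equation}
for some nonzero $\mu_1,\mu_2$. The last step is Lemma~\ref{lem:reduced}. For the middle step, treat the components of the input separately. If a component has no pin, sum over all ways to pin one of its vertices. A component with a pin can only be mapped into the blow-up of $H_0$ inside $H^{*p}$, so Theorem~\ref{the:pins} applies.

The first step occupies the next three sections. Section~\ref{sec:gadgets} states which gadgets we need, Section~\ref{sec:aut} describes the groups $\Gamma_n$, and Section~\ref{sec:hard} finds the gadgets. In these sections $H=(V,R,\ld)$ is a connected twin-free weighted $r$-graph. Theorem~\ref{the:universal} is proved in Section~\ref{sec:universal}.

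\section{Hardness gadgets}\label{sec:gadgets}

The following configuration is a version for tuples of the thick Z-graphs of \cite{BK22}.

\begin{definition}\label{def:gadgets}
$H$ has \emph{hardness gadgets} if there are sets $L\sse V^k$, $L'\sse V^l$ and partitions $L=L_0\cup L_1$, $L'=L_0'\cup L_1'$ into nonempty parts such that
\begin{enumerate}[label=(\roman*)]
\item $L$, $L'$ and $Q=(L\times L')\setminus(L_1\times L_1')$ are definable;
\item there are gadgets $\cJ,\cJ'$ with $\cJ(L_0)\cJ(L_1)\ne0$ and $\cJ'(L'_0)\cJ'(L'_1)\ne0$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{the:gadgets}
If $H$ has hardness gadgets, then $\BIS\le\parthom H$ for some $\mu_1,\mu_2\ne0$.
\end{theorem}

\begin{proof}
Glue $p-1$ copies of a proper gadget along the roots. For any assignment of the roots, the other vertices contribute $1$ if the assignment lies in the defined relation, and $0$ otherwise. In this way we can impose any definable relation.

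Given a bipartite graph, take a copy of $\cJ$ for each vertex in $U_1$ and impose $L$ on its roots. Do the same with $\cJ'$ and $L'$ for $U_2$, and impose $Q$ along each edge. The vertices whose roots land in $L_1$ or $L'_1$ must form an independent set, and the edges impose nothing else. Hence the total weight is $\cJ(L_0)^{|U_1|}\cJ'(L_0')^{|U_2|}$ times the output of $\BIS$, where $\mu_1=\cJ(L_1)/\cJ(L_0)$ and $\mu_2=\cJ'(L'_1)/\cJ'(L'_0)$.
\end{proof}

\begin{lemma}\label{lem:Z}
If some definable relation is not rectangular, then there are sets satisfying Definition~\ref{def:gadgets}(i).
\end{lemma}

\begin{proof}
View the relation as a bipartite graph. Consider pairs of definable sets $L,L'$ such that the subgraph between them is not complete, but each side has a vertex adjacent to the whole other side. If $(a,c),(a,d),(b,d)$ violate rectangularity, the neighbourhoods of $d$ and $a$ form such a pair. Choose a pair with $|L|+|L'|$ minimal, and let $L_0,L_0'$ be the sets of vertices adjacent to the whole other side.

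The neighbourhood in $L$ of any $y\in L'\setminus L_0'$ is a definable proper subset of $L$ containing $L_0$. By minimality it is completely joined to $L'$, so it equals $L_0$. Thus the subgraph between $L$ and $L'$ has the required form.
\end{proof}

Condition (ii) will come from Lov\'asz's inversion argument \cite{Lo}.

\begin{lemma}\label{lem:lovasz}
Let $W,W'$ be twin-free induced subhypergraphs of powers of $H$, each containing the diagonal, and let $a\in W^k$, $a'\in W'^k$.
\begin{enumerate}[label=(\arabic*)]
\item If the number of $\tau\in\Gamma(W)$ with $\tau(a)\in C$ is prime to $p$, then $\cJ_W(C)\ne0$ for some gadget $\cJ$.
\item Suppose that $\cJ_W(a)=\cJ_{W'}(a')$ for all $\cJ$, and that the stabilizers of $a$ in $\Gamma(W)$ and of $a'$ in $\Gamma(W')$ have orders prime to $p$. Then some isomorphism $W\to W'$ sends $a$ to $a'$ and every $\bar x$ to $\bar x$.
\end{enumerate}
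\end{lemma}

\begin{proof}
Choose a representative of each vertex in the blow-ups. Then the values of gadgets count homomorphisms to the blow-ups, with pins sent to representatives. Make $\widehat W$ itself a gadget, by pinning the representatives of the diagonal and taking those of $a$ as roots. By M\"obius inversion over the partitions of its vertex set, the number of \emph{injective} homomorphisms from this gadget is a fixed integer combination of the values of its quotients. (Quotients with conflicting pins are omitted.)

An injective homomorphism from $\widehat W$ to itself is an automorphism, and it induces an element of $\Gamma(W)$. Every element of $\Gamma(W)$ has the same number of lifts respecting the pins. This number is a product of factorials of integers less than $p$. So in (1) the combination is nonzero, and one of its terms is the required gadget.

In (2) the combination takes the same nonzero value on $(W,a)$ and on $(W',a')$. Hence there is an injective homomorphism $\widehat W\to\widehat W'$ respecting the pins and the roots. By symmetry there is also one in the other direction, so the first is an isomorphism. Now contract the twins.
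\end{proof}

\section{Automorphisms of direct powers}\label{sec:aut}

Each coordinate of an automorphism $\sg\in\Gamma_n$ is an operation $V^n\to V$, which we call \emph{basic}. Let $\cC$ be the set of all compositions of basic operations, for all $n$, with repeated variables allowed. Every $t\in\cC$ satisfies $t(x,\dots,x)=x$ and preserves $R$. By \eqref{eq:product} it also preserves every definable relation.

\subsection{Translations}

A map from an $r$-graph to an abelian group is \emph{affine} if it has the same sum on all edges.

\begin{lemma}\label{lem:affine}
\begin{enumerate}[label=(\arabic*)]
\item An affine map on $H^n$ has the form $g_1(x_1)+\dots+g_n(x_n)$, where the $g_i$ are affine on $H$.
\item If $g$ is affine on $H$, there is a group homomorphism $\hat g$ on $Z$ such that $g(x+b)=g(x)+\hat g(b)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $h$ be affine on a product $X\times Y$ of connected $r$-graphs. Exchanging two $Y$-coordinates in an edge gives
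\[
h(x,y)-h(x,y')=h(x',y)-h(x',y')
\]
for adjacent $x,x'$ and adjacent $y,y'$. By connectivity this holds for all $x,x',y,y'$. So $h$ is the sum of a map on $X$ and a map on $Y$, and both are affine. Now use induction.

(2) If $(x,y,z,\dots)$ is an edge, so are $(x+b,y,z-b,\dots)$ and $(x,y+b,z-b,\dots)$. Hence $g(x+b)-g(x)=g(y+b)-g(y)$, and connectivity finishes the proof.
\end{proof}

We now study how a map $x\mapsto t(a,x)$ changes with the tuple of parameters~$a$. Call $(e_1,\dots,e_r)$ a \emph{polynomial tuple} if $e_j=t(a^j,\cdot)$ for some $t\in\cC$ and some edge $(a^1,\dots,a^r)$ of a power $H^m$. Applied position by position, such a tuple sends edges to edges. Polynomial tuples are closed under composition and under permuting positions.

\begin{lemma}\label{lem:flats}
Let $(e_1,\dots,e_r)$ be a polynomial tuple. Then $e_1=\id$ if and only if $N(e_2y_2,\dots,e_ry_r)=N(y_2,\dots,y_r)$ whenever the latter set is nonempty.
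\end{lemma}

\begin{proof}
A \emph{flat} is a nonempty intersection of one or more sets $N(P)$. If a nonempty set $S$ lies in a flat, let $\cl\,S$ be the least flat containing it. The flats of $H^n$ are exactly the products of flats of $H$, and automorphisms permute them. Hence a basic operation $t$ maps a product of flats $F_1\times\dots\times F_n$ onto a flat $t^*(F_1,\dots,F_n)$. For the same reason the following rules hold whenever their left sides are defined. In the last one, $S_i$ is the $i$th projection of $S\sse V^n$.
\begin{align}
t^*(N(P_1),\dots,N(P_n))&=N(t(P_1,\dots,P_n)),\label{eq:f1}\\
t^*(F_1\cap F'_1,\dots,F_n\cap F_n')&=t^*(F_1,\dots,F_n)\cap t^*(F'_1,\dots,F'_n),\label{eq:f2}\\
t^*(\cl\,S_1,\dots,\cl\,S_n)&=\cl\,t(S).\label{eq:f3}
\end{align}
All three rules are preserved by composition. So every $t\in\cC$ has an operation $t^*$ on flats that obeys them.

Let the polynomial tuple be given by $t$ and by parameter edges $(a_i,P_i)\in R$, $i\le m$. Put
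\[
\vf(F)=t^*(\cl\{a_1\},\dots,\cl\{a_m\},F),\qquad
\psi(F)=t^*(N(P_1),\dots,N(P_m),F).
\]
By \eqref{eq:f3} we have $\vf(F)=\cl\,e_1(F)$ and $\vf(\cl\{x\})=\cl\{e_1x\}$. As $H$ is twin-free, $e_1=\id$ if and only if $\vf=\id$. By \eqref{eq:f1} and \eqref{eq:f2}, the condition on $e_2,\dots,e_r$ says that $\psi=\id$. Also $\vf(F)\sse\psi(F)$ by \eqref{eq:f2}, since $\cl\{a_i\}\sse N(P_i)$.

Suppose that $\vf=\id$. For flats $F\sse F'$, rule \eqref{eq:f2} gives $\vf(F)=\vf(F')\cap\psi(F)$. Taking $F'=\psi(F)$ yields $F=\psi(F)$.

Suppose that $\psi=\id$, so that $F_0=\vf(F)\sse F$. Let
\[
S=\bigl(\{(a_1,\dots,a_m)\}\times F\bigr)\cup\bigl(N(P_1)\times\dots\times N(P_m)\times F_0\bigr).
\]
Then $t(S)\sse\vf(F)\cup\psi(F_0)=F_0$. By \eqref{eq:f3}, $F=\psi(F)=\cl\,t(S)\sse F_0$. Hence $\vf=\id$.
\end{proof}

\begin{lemma}\label{lem:bijective}
If one member of a polynomial tuple is bijective, then all are.
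\end{lemma}

\begin{proof}
After permuting positions and taking a power, we may assume that $e_1=\id$ and $e_j^2=e_j$ for all $j$. We must show that $e_j=\id$ for each $j\ge2$. Let $T$ be the tuple with positions $1$ and $j$ exchanged.

Apply the original tuple, and then $T$, to an edge $(x,y_2,\dots,y_r)$. The result is the edge $(e_jx,e_2y_2,\dots,e_ry_r)$. By Lemma~\ref{lem:flats}, $(e_jx,y_2,\dots,y_r)$ is an edge too. So applying any $e_j$ to any one entry of an edge gives an edge. Therefore, if $N(y_2,\dots,y_r)$ is nonempty,
\begin{align*}
N(y_2,\dots,y_r)&\sse N(e_2y_2,\dots,y_j,\dots,e_ry_r)\\
&\sse N(e_2y_2,\dots,e_ry_r)=N(y_2,\dots,y_r).
\end{align*}
Lemma~\ref{lem:flats}, now applied to $T$, gives $e_j=\id$.
\end{proof}

Let $\cI$ be the set of affine maps $g:V\to Z$ such that the ternary operation $x+g(y)-g(z)$ belongs to $\cC$. It is an additive group containing the constant maps. Let $B\le Z$ be generated by the elements $g(y)-g(z)$ with $g\in\cI$.

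\begin{lemma}[Translation]\label{lem:translation}
Let $t(y,y',z,x)\in\cC$, where $y,y',z$ are tuples of variables and $x$ is a single variable. If $t(y,y,z,x)=x$ identically, then there are $g_i\in\cI$ such that
\[
t(y,y',z,x)=x+\sum_i\bigl(g_i(y_i)-g_i(y'_i)\bigr).
\]
\end{lemma}

\begin{proof}
Write $a=(y,y',z)\in V^m$. Since $H^m$ is connected, Lemma~\ref{lem:bijective} shows that all maps $t(a,\cdot)$ are bijective. So the polynomial tuples $(e_1,e_2,e_3,\dots)$ and $(e_2,e_1,e_3,\dots)$ given by an edge of $H^m$ both permute $R$. Then so does $(b,b^{-1},\id,\dots,\id)$ with $b=e_1e_2^{-1}$, which means that $b\in Z$.

By connectivity every $t(a,\cdot)$ is an element $h(a)$ of $Z$. By \eqref{eq:centre} the map $h$ is affine. Apply Lemma~\ref{lem:affine}(1) and subtract $h(y',y',z)=0$ to obtain the formula. Identifying $y_j$ with $y_j'$ for all $j\ne i$ shows that $g_i\in\cI$.
\end{proof}

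Let $\sg\in\Gamma_n$ and $g\in\cI$. Conjugate by $\sg$ the map that adds $g(y)-g(z)$ to one coordinate of $V^n$. The result is the identity when $y=z$. By Lemma~\ref{lem:translation}, there are $g_j\in\cI$ such that
\begin{equation}\label{eq:equivariant}
\sg(x_1,\dots,x_i+g(y)-g(z),\dots,x_n)=\sg(x)+\bigl(g_j(y)-g_j(z)\bigr)_{j\le n}.
\end{equation}

The weights behave well along these translations. Put $\partial_bf(x)=f(x+b)/f(x)$.

\begin{lemma}\label{lem:weights}
For $b,c\in B$ the function $\partial_c\partial_b\ld$ is constant. The elements of $B$ of $p$-power order lie in $Z_0$.
\end{lemma}

\begin{proof}
Let $\mathcal D$ be the multiplicative group generated by the functions $\partial_b\ld$, $b\in B$. Let $t$ be the $j$th coordinate of $\sg\in\Gamma_n$. By \eqref{eq:equivariant} for $\sg^{-1}$, adding $b$ to the $j$th coordinate of $\sg(x)$ corresponds to adding a fixed $(b_1,\dots,b_n)\in B^n$ to $x$. Since $\sg$ preserves weights, $\partial_b\ld(t(x))=\prod_i\partial_{b_i}\ld(x_i)$. By induction on compositions, for all $f\in\mathcal D$ and $t\in\cC$ we can write $f(t(x))=\prod_if_i(x_i)$ with $f_i\in\mathcal D$.

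In particular, $f(x+g(y)-g(z))=f_1(x)f_2(y)f_3(z)$ for $g\in\cI$. Comparing with the case $y=z$, we see that $\partial_cf$ is constant for $c=g(y)-g(z)$. The elements $c$ with this property form a group, so the first claim follows.

If $b$ has $p$-power order, then the constant $\partial_b\partial_b\ld$ has $p$-power order in $\bF_p^\times$, so it equals $1$. Then $\partial_b\ld$ is invariant under $b$, and the same reasoning gives $\partial_b\ld=1$.
\end{proof}

\subsection{The structure of automorphisms}

For $s,t\in\cC$ write $s\approx t$ if $t$ is obtained from $s$ by adding finitely many expressions $g(x_i)-g(x_j)$, where $g\in\cI$ and $x_i,x_j$ are variables. Adding such expressions never leads out of $\cC$.

The equivalence $\approx$ is compatible with composition. For applying an operation to both sides, this is \eqref{eq:equivariant}. For substitution, let $g\in\cI$ and $t\in\cC$. By Lemma~\ref{lem:affine}, $g(t(x))=\sum_jg_j(x_j)$, where $\sum_jg_j=g$. Each $g_j$ lies in $\cI$, because $g_j(y)-g_j(z)=g(t(z,\dots,y,\dots,z))-g(z)$. Hence $g(t(x))-g(x_1)$ is a sum of the permitted expressions.

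Let $M$ be the set of $\approx$-classes of operations in the variables $x_1,x_2,\dots$. The operations of $\cC$ act on $M$ by composition, and an identity $s=t$ holds in $M$ exactly when $s\approx t$. Lemma~\ref{lem:translation} yields the following rule:
\begin{equation}\label{eq:rule}
t(y,y,z,x)\approx x\quad\Longrightarrow\quad t(y,y',z,x)\approx x .
\end{equation}
Indeed, subtracting the appropriate expressions from $t$ makes the first identity exact.

\begin{theorem}\label{the:structure}
There is a decomposition $M=M_1\times\dots\times M_\ell$, with $\ell\ge0$ and all $|M_j|\ge2$, such that every $t\in\cC$ acts factor by factor and is a projection on each $M_j$. Consequently every $\sg\in\Gamma_n$ acts on each $M_j^n$ as a permutation of the $n$ coordinates.
\end{theorem}

\begin{proof}
Call a binary operation $d$ on $M^n$ a \emph{band} if its coordinates belong to $\cC$ and
\[
d(u,u)=u,\qquad d(d(u,v),w)=d(u,w)=d(u,d(v,w)).
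\]
These identities say that $M^n=X\times K$ with $d((x,k),(x',k'))=(x,k')$.

\smallskip\noindent\textsc{Claim.} Any other band $d'$ on $M^n$ acts separately on $X$ and on $K$.

\smallskip
The operation $d(u,d'(d(y,u),d(y',u)))$ equals $u$ when $y=y'$. By \eqref{eq:rule}, applied to each coordinate, it always equals $u$. This means that $d'$ preserves every set $X\times\{k\}$, and so induces a band operation $\xi_k$ on $X$. Symmetrically, it induces a band operation $\eta_x$ on $K$ for each $x\in X$.

Now let $u,v$ have $K$-coordinates $k,k'$, and let $y,y'$ have $X$-coordinates $x,x'$. By composing $d$ and $d'$ we can form the element whose $X$-coordinate is that of $u$ and whose $K$-coordinate is
\[
\eta_{x'}\bigl(\eta_x(k,k'),\eta_x(k',k)\bigr).
\]
This element is $u$ when $y=y'$. By \eqref{eq:rule} the displayed value is therefore always $k$. The map $(k,k')\mapsto(\eta_x(k,k'),\eta_x(k',k))$ is an involution, and substituting it gives $\eta_{x'}=\eta_x$. Write $\eta$ for this common operation, and define $\xi$ in the same way. Then
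\begin{align*}
d'((x,k),(x',k'))&=d'\bigl(d'((x,k),(x,k')),\,d'((x',k),(x',k'))\bigr)\\
&=\bigl(\xi(x,x'),\eta(k,k')\bigr),
\end{align*}
which proves the claim.

\smallskip
There are finitely many bands on $M$. By the claim with $n=1$, each respects the decompositions given by the others. Splitting along them in turn, and discarding one-element factors, we obtain a decomposition in which every band is a projection on every factor.

It remains to show that basic operations act on $M$ as compositions of bands. Let $d_i$ be the band on $M^n$ that takes coordinate $i$ from its second argument and the others from its first. Let $d_i'$ be its conjugate by $\sg\in\Gamma_n$. By the claim, applied to each of $d_1,\dots,d_n$, the operation $d'_i$ acts coordinatewise. Restricting its arguments to the diagonal shows that each coordinate is a band on $M$. Since $\sg$ fixes the diagonal,
\[
\sg(x_1,\dots,x_n)=d_n'(\cdots d_3'(d_2'(\bar x_1,\bar x_2),\bar x_3)\cdots,\bar x_n),
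\]
as required. Finally, $\sg$ is invertible on $M_j^n$, so its coordinates are distinct projections.
\end{proof}

We call $\sg\in\Gamma_n$ \emph{central} if all these permutations are trivial, or equivalently if $\sg\approx\id$ coordinatewise.

\subsection{Fixed points of central automorphisms}

From now until the end of Section~\ref{sec:hard} we assume that $H$ is a $p$-component and is not exceptional.

Let $\cE$ be the quotient of $\cI$ by the constant maps. It is a finite ring, possibly without identity, under the product $gg'=\hat g\circ g'$. The product stays in $\cI$ because
\[
\hat g(g'(y))-\hat g(g'(z))=g(z+g'(y)-g'(z))-g(z).
\]
Write $\cE=\cE_1\times\cE_2$, where $|\cE_1|$ is a power of $p$ and $|\cE_2|$ is prime to $p$.

\begin{lemma}\label{lem:fields}
$\cE_1$ is a direct product of fields, possibly empty.
\end{lemma}

\begin{proof}
A finite ring is such a product if it has no nonzero element of square zero. Suppose that $g$ represents such an element. After subtracting a constant, the values of $g$ are elements of $B$ of $p$-power order. By Lemma~\ref{lem:weights} they lie in $Z_0$, and so $p\nmid r$ by Lemma~\ref{lem:nonexceptional}. Subtracting another constant from $Z_0$, we make $g$ sum to zero on every edge. Then the constant map $\hat g\circ g$ also sums to zero on edges, so it is zero.

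The map $x\mapsto x+g(x)$ preserves edges and weights, and its $i$th power is $x\mapsto x+ig(x)$. It is thus an automorphism of $p$-power order, and hence the identity. This makes $H$ exceptional, a contradiction.
\end{proof}

A \emph{split retract} of $H^n$ is a pair $(W,\rho)$ with the following properties. The induced subhypergraph $W$ contains the diagonal. The map $\rho:H^n\to W$ is the identity on $W$ and has coordinates in $\cC$. Finally, $\rho$ is the first component of an isomorphism $H^n\to W\times K$ for some weighted $r$-graph $K$.

Such a $W$ is twin-free, because $H^n$ is. Every $\tau\in\Gamma(W)$ gives an element $\tilde\tau=\tau\times\id$ of $\Gamma_n$. It satisfies $\rho\tilde\tau=\tau\rho$ and fixes every point fixed by $\tau$.

\begin{lemma}[Splitting]\label{lem:split}
Let $(W,\rho)$ be a split retract of $H^n$, and let $\tau\in\Gamma(W)$ have order $p$. If $\tilde\tau$ is central, then $(\Fix(\tau),\rho')$ is a split retract for some $\rho'\approx\rho$.
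\end{lemma}

\begin{proof}
Put $\sg=\tilde\tau$. Since $\Fix(\sg)\cong\Fix(\tau)\times K$, it suffices to find $\rho_1\approx\id$ such that $(\Fix(\sg),\rho_1)$ is a split retract. We can then take $\rho'=\rho\rho_1$.

An $n\times n$ matrix $k$ over $\cE$ acts on $B^n$ by an endomorphism $\hat k$. The matrices $h=(g_{ij})$ with zero row sums form a left ideal. They correspond bijectively to the maps
\[
h:V^n\to B^n,\qquad h(x)_i=\sum_j\bigl(g_{ij}(x_j)-g_{ij}(x_1)\bigr).
\]
These maps sum to zero on every edge, and they satisfy $h(x+b)=h(x)+\hat hb$ and $(kh)(x)=\hat kh(x)$. So the maps $x\mapsto x+h(x)$ compose like the formal elements $1+h$. By Lemma~\ref{lem:affine}(2) we also have
\begin{equation}\label{eq:stab}
x+b=x\quad\Longrightarrow\quad\hat kb=0\ \text{ for every matrix }k .
\end{equation}

Write $\sg(x)=x+h(x)$. Since $\sg^p=\id$, \eqref{eq:stab} shows that $(1+h)^p-1$ has square zero. Hence $1+h$ is invertible. Raising it to a suitable exponent congruent to $1$ modulo $p$, we may assume that its order is a power of $p$.

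Let $h=h_1+h_2$ according to $\cE=\cE_1\times\cE_2$. By Lemma~\ref{lem:fields} there is a matrix $k_1$ over $\cE_1$ with $h_1k_1h_1=h_1$. Put $\ve_1=k_1h_1$. Since $1+h_2$ has $p$-power order and $p$ is invertible on $\cE_2$, we have $h_2=h_2^2c$ for an integer polynomial $c$ in $h_2$. Put $\ve_2=h_2c$. Then $\ve=\ve_1+\ve_2$ satisfies
\[
\ve^2=\ve,\qquad h=h\ve,\qquad \ve=(k_1+\ve_2c)h .
\]
Together with \eqref{eq:stab}, these identities show that $\Fix(\sg)=\{x:\ve(x)=0\}$.

Let $\rho_1(x)=x-\ve(x)$. Give the group $A=\hat\ve B^n$ the edges $a_1+\dots+a_r=0$. By \eqref{eq:centre}, $x\mapsto(\rho_1(x),\ve(x))$ is an isomorphism of unweighted $r$-graphs $H^n\to\Fix(\sg)\times A$, with inverse $(y,a)\mapsto y+a$.

It remains to split the weight function $w$ of $H^n$. We show that $\chi_y(a)=w(y+a)/w(y)$ does not depend on $y\in\Fix(\sg)$. By Lemma~\ref{lem:weights}, $w$ is invariant under $\hat\ve_1B^n$, so it suffices to consider $a\in A_2=\hat\ve_2B^n$. By the same lemma, $\chi_y/\chi_{y'}$ is a homomorphism $A_2\to\bF_p^\times$. Since $\sg(y+a)=y+a+\hat ha$ and $\sg$ preserves $w$, this homomorphism is trivial on $\hat hA_2$. But $\hat hA_2=A_2$, because $\ve_2=h_2c$.
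\end{proof}

\section{The hardness of $\parthom H$}\label{sec:hard}

We show that $H$ either has hardness gadgets or is quadratic. By Theorem~\ref{the:gadgets}, this supplies the first step of \eqref{eq:chain} and proves Theorem~\ref{the:technical}.

\medskip\noindent
\textsc{Case 1.} Some definable relation is not rectangular.

\smallskip
Take $L,L',Q$ from Lemma~\ref{lem:Z}. By symmetry it suffices to find $\cJ$ with $\cJ(L_0)\cJ(L_1)\ne0$. Regard $C=L_0\times L_1$ and $C^-=L_1\times L_0$ as sets of $k$-tuples in $H^2$. By \eqref{eq:product} we need $\cJ_{H^2}(C)\ne0$.

\smallskip\noindent
\textsc{Claim 1.} Every $\sg\in\Gamma_2$ maps $C$ onto $C$ or onto $C^-$.

\begin{proof}[Proof of Claim 1]
By \eqref{eq:product}, $\sg$ acts as an automorphism of the bipartite graph $Q\times Q$. The sets $L_0^2$, $C$, $C^-$, $L_1^2$ are its classes of left vertices with equal neighbourhoods. The first class has the strictly largest neighbourhood and the last has the strictly smallest, so both are preserved.
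\end{proof}

\noindent
\textsc{Claim 2.} If $s\approx t$, then on any arguments from $L$ the values of $s$ and $t$ lie in the same part of $L$.

\begin{proof}[Proof of Claim 2]
Let $g\in\cI$ and $y,z\in L$. The map $x\mapsto x+g(y)-g(z)$ permutes $L$, and it suffices to show that it preserves $L_0$. Let $x\in L_0$, $c_1\in L_1'$ and $c_0\in L_0'$. Applying the ternary operation to $(x,c_1),(y,c_0),(z,c_0)\in Q$ gives $(x+g(y)-g(z),c_1)\in Q$. So the first entry of this pair lies in $L_0$.
\end{proof}

For $\sg\in\Gamma_2$ let $S(\sg)$ be the set of indices $j$ such that $\sg$ exchanges the two coordinates of $M_j^2$. Thus $\sg$ is central if and only if $S(\sg)$ is empty. We first choose a split retract $(W_0,\rho_0)$ of $H^2$.

\smallskip\noindent
\textsc{Case 1.1.} The prime $p$ is odd. Put $W_0=H^2$ and $\rho_0=\id$.

\smallskip\noindent
\textsc{Case 1.2.} The prime $p$ equals $2$, so all weights are $1$. Among the elements of $\Gamma_2$ preserving $C$, choose $\sg$ with $S(\sg)$ maximal, and let $t$ be its first coordinate. Iterating $x\mapsto t(x,y)$ a suitable number of times gives $d\in\cC$ with
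\begin{equation}\label{eq:idem}
d(d(x,y),y)=d(x,y).
\end{equation}
On each $M_j$ the operation $d$ is the same projection as $t$. Also $d(L_0,L_1)\sse L_0$.

We check that $d$ satisfies the band identities on $V$ itself. They hold in $M$, so
\[
d(d(x,y),z)=d(x,z)+g_1(x)+g_2(y)+g_3(z)
\]
for some $g_i\in\cI$. Put $y=z$ and use \eqref{eq:idem}. This shows that $g_1(x)+g_2(z)+g_3(z)$ fixes $d(x,z)$, and hence
\[
d(d(x,y),z)=d(x,z)+g_2(y)-g_2(z).
\]
Substituting $d(x,y)$ for $x$ shows that $g_2(y)-g_2(z)$ fixes $d(d(x,y),z)$. Therefore $d(d(x,y),z)=d(x,z)$. In particular $d(y,d(y,x))=d(d(y,x),d(y,x))=d(y,x)$. So $d$ with its arguments reversed also satisfies \eqref{eq:idem}, and the same reasoning gives $d(x,d(y,z))=d(x,z)$.

Since $d$ preserves $R$, it follows that $H=H_1\times H_2$ with $d(x,y)=(x_1,y_2)$. The map $\sg_0(x,y)=(d(x,y),d(y,x))$ exchanges the two copies of $H_2$. It lies in $\Gamma_2$ and has $S(\sg_0)=S(\sg)$. By Claim~1 it preserves $C$. Put $W_0=\Fix(\sg_0)$ and $\rho_0(x,y)=(d(x,y),y)$. This is a split retract with $K=H_2$.

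\smallskip
In both subcases $\rho_0(C)\sse C$, and the second coordinate of $\rho_0(x,y)$ is $y$. By \eqref{eq:fix}, also $\cJ_{W_0}(C)=\cJ_{H^2}(C)$ for all $\cJ$. Choose a smallest split retract $(W,\rho)$ such that $\rho\approx\rho_0$ and $\cJ_W(C)=\cJ_{H^2}(C)$ for all $\cJ$. By Claim~2,
\[
\rho(C)\sse C\qquad\text{and}\qquad\rho(C^-)\cap C=\emptyset .
\]
In particular there is a tuple $a\in C\cap W^k$.

Suppose that $\tau\in\Gamma(W)$ and $\tau(a)\in C$. As $\rho\tilde\tau(a)=\tau(a)$, we have $\tilde\tau(a)\notin C^-$. By Claim~1, $\tilde\tau$ preserves $C$, and then $\tau$ preserves $C\cap W^k$. So these elements $\tau$ form a group, the stabilizer of $C\cap W^k$. By Lemma~\ref{lem:lovasz}(1), it remains to show that this group has no element $\tau$ of order $p$.

For such a $\tau$ the automorphism $\tilde\tau$ would be central. If $p$ is odd, this is immediate from Theorem~\ref{the:structure}. Let $p=2$. For $j\in S(\sg_0)$ the map $\rho$ acts on $M_j^2$ as $(x,y)\mapsto(y,y)$, and the identity $\rho\tilde\tau=\rho\tilde\tau\rho$ shows that $j\notin S(\tilde\tau)$. Hence $S(\tilde\tau\sg_0)$ is the disjoint union of $S(\tilde\tau)$ and $S(\sg_0)$. As $\tilde\tau\sg_0$ preserves $C$, maximality forces $S(\tilde\tau)=\emptyset$.

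Now Lemma~\ref{lem:split} and \eqref{eq:fix} allow us to replace $W$ with the smaller $\Fix(\tau)$, a contradiction. So $H$ has hardness gadgets.

\medskip\noindent
\textsc{Case 2.} Every definable relation is rectangular.

\smallskip
We may assume that $|V|\ge2$. Let $\ba,\bb$ be tuples such that $(a_i,b_i)$ runs once through all pairs of distinct vertices. Let $u$ be the tuple of vertices of $H^3$ whose three projections are the concatenations $\ba\ba$, $\ba\bb$, $\bb\bb$. Let $u'$ be the tuple in $H^{p+2}$ that has $p-1$ further projections equal to $\bb\ba$. The entries of $u'$ are
\begin{equation}\label{eq:entries}
(a,a,b,b,\dots,b)\quad\text{and}\quad(a,b,b,a,\dots,a),\qquad a\ne b.
\end{equation}
By \eqref{eq:product},
\[
\cJ_{H^3}(u)=\cJ(\ba\ba)\cJ(\ba\bb)\cJ(\bb\bb),\qquad
\cJ_{H^{p+2}}(u')=\cJ_{H^3}(u)\,\cJ(\bb\ba)^{p-1}.
\]
If the first value is nonzero, then $\cJ$ is proper, because the entries of $u$ are distinct and off the diagonal. Rectangularity then gives $\cJ(\bb\ba)\ne0$. So the two values agree for every gadget.

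Choose a smallest split retract $(W',\rho')$ of $H^{p+2}$ that contains the entries of $u'$ and satisfies $\cJ_{W'}(u')=\cJ_{H^{p+2}}(u')$ for all $\cJ$. Suppose that some $\tau\in\Gamma(W')$ of order $p$ fixes $u'$. Then $\tilde\tau$ fixes the tuples \eqref{eq:entries} for all $a,b$. These are identities between operations of $\cC$, so they hold in every $M_j$. Hence the permutation induced on $M_j^{p+2}$ fixes the first three coordinates. Its order divides $p$ and only $p-1$ coordinates remain, so it is trivial. Thus $\tilde\tau$ is central, and Lemma~\ref{lem:split} with \eqref{eq:fix} contradicts the choice of $W'$.

So the stabilizer of $u'$ in $\Gamma(W')$ has order prime to $p$. In the same way we obtain a split retract $(W,\rho)$ of $H^3$ for $u$. By Lemma~\ref{lem:lovasz}(2), there is an isomorphism $\iota:W\to W'$ that respects the diagonals and sends $u$ to $u'$.

Exchanging the factors $W$ and $W'$ of $H^3\times H^{p+2}$ by means of $\iota$ gives an element of $\Gamma_{p+5}$. Apply it to $(x,\bar x_1)$, and then apply $\rho'$ to the last $p+2$ coordinates. The result is $\iota\rho(x)$, so the coordinates of $\iota\rho$ belong to $\cC$. By \eqref{eq:entries}, the fourth coordinate $m$ satisfies
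\[
m(y,y,x)=x,\qquad m(y,x,x)=y .
\]
By the first identity and Lemma~\ref{lem:translation}, $m(y,z,x)=x+g(y)-g(z)$ for some $g\in\cI$. The second identity now reads $y=x+g(y)-g(x)$. So the abelian permutation group $B$ is transitive on $V$, and hence regular.

Identify $V$ with $B$. Then $g(y)-g(x)=y-x$. Since $g$ is affine, all edges have the same sum, and by \eqref{eq:centre} every tuple with that sum is an edge. Lemma~\ref{lem:weights} gives the condition on $\ld$. Thus $H$ is quadratic, which completes the proofs of Theorems~\ref{the:technical} and~\ref{the:main}.

\section{Primes that do not divide the arity}\label{sec:universal}

In this section we prove Theorem~\ref{the:universal}. Let $p\nmid r$, and let $\cS$ have domain $D$. Fix a power $q>r$ of $p$. Fix an integer $m>2q$ that exceeds the sum of the arities of $\cS$ by at least~3. The elements $0,\dots,m-1$ of $\bZ_m$ are called \emph{colours}. A \emph{null function} on an $r$-graph is a map to $\bF_p$ that sums to zero on every edge.

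We first replace $\cS$ with an edge-coloured graph. We then build an $r$-graph whose cancellations force every input to be read as an edge-coloured graph.

\subsection{The construction}

\textbf{A coloured graph.}
Let $X$ be the bipartite graph with left part $D$ and right part consisting of a vertex $\infty$ and the pairs $(Q,t)$, where $Q$ is a relation of $\cS$ and $t\in Q$. Reserve one colour for each position $j$ of each $Q$, and join $(Q,t)$ to $t_j$ in that colour. Join $\infty$ to all of $D$ in each of the remaining, \emph{spare}, colours.

Counting colour-preserving homomorphisms to $X$ modulo $p$ is equivalent to $\pcsp\cS$. Indeed, a connected input has at most two ways to assign its vertices to the sides of $X$. For each of them, a vertex on the right is either impossible to map, or forced to $\infty$, or acts as a constraint of $\cS$ on its neighbours. Here repeated positions identify variables, and missing positions receive new variables. Conversely, take the coloured incidence graph $F$ of a connected instance of $\pcsp\cS$ with at least one constraint. Attach to every variable pendant edges of three spare colours. Then $\hom(F,X)$ is the number of solutions.

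\textbf{Selectors.}
Let $\ell$ be a prime divisor of $r$. Let $E_i$ be the $r$-graph on $\bZ_{\ell^i}$ with edges $x_1+\dots+x_r=1$. For a colour $i$, let $Y_i$ be the disjoint union of $E_i^{p-1}$ and $p-1$ copies of $E_{i+1}^{p-1}$. The number $\hom(G,E_i)$ is zero or a power of $\ell$, and $E_{i+1}$ maps to $E_i$. So for a connected $G$,
\[
\hom(G,Y_i)\equiv\begin{cases}1&\text{if $G$ maps to $E_i$ but not to $E_{i+1}$,}\\0&\text{otherwise}\end{cases}\pmod p.
\]
In the first case we say that $G$ \emph{selects} $i$. It selects at most one colour, which can be found by solving linear equations.

By Lemma~\ref{lem:affine}(2), an affine map on $E_i$ is a group homomorphism $\vf$ plus a constant $c$, and its edge sum is $\vf(1)+rc$. In $\bZ_{\ell^{i+1}}$ this sum is divisible by $\ell$. In $\bF_p$ we have $\vf=0$, and the sum vanishes only if $c=0$. Hence $E_i$ selects $i$ and has no nonzero null function.

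Let $T$ be the $r$-graph on $\bZ_q$ whose edges are the sets of $r$ consecutive residues. The $p$-group $\bZ_q$ acts on the homomorphisms from $G\times T$, and the fixed ones are those that factor through $G$. So $G\times T$ and $G$ have the same homomorphism counts modulo $p$. (As $G\times T$ is simple, this also shows that all our results hold for simple inputs.) In particular, $G_i=E_i\times T$ selects $i$. Its number of null functions is a power of $p$ congruent to~$1$, so it has no nonzero null function.

\textbf{The target.}
The \emph{inner} vertices of $H$ are the tuples
\[
(a,y,k,c)\in\bF_p\times Y\times\bZ_q\times\bF_p,
\]
where $Y$ is the disjoint union of the $Y_i$. Such a vertex has \emph{label} $k$, and it has colour $i$ if $y\in Y_i$. A tuple of $r$ inner vertices is an edge if the $a$-coordinates sum to zero, the $y$-coordinates form an edge of $Y$, and the labels are distinct.

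For each nonempty set $S$ of colours we define a vertex set $X_S$ with a left and a right part. For each tuple $z$ of $r-2$ inner vertices with distinct labels we also define a bipartite graph $X_S(z)$ on it.
\begin{itemize}
\item Suppose that $S=\{i,i+k\}$ with $1\le k\le q$. We call $S$ a \emph{pinning set}. It determines $i$ and $k$, because $m>2q$. The parts of $X_S$ are $\{u\}$ and $\{v_0,v_1\}$. If no entry of $z$ has colour $i$, then $X_S(z)$ is the edge $uv_0$. If some entry has colour $i$, and every such entry has label $k$ and $c=0$, then it is the edge $uv_1$. Otherwise it has no edge.
\item For every other $S$, the set $X_S$ is a copy of the vertex set of $X$. If all entries of $z$ have the same colour, then $X_S(z)$ consists of the edges of $X$ of that colour. Otherwise it has no edge.
\end{itemize}
For each pair $\emptyset\ne S'\sse S$, add to $H$ one copy of $X_S$ if $|S\setminus S'|$ is even, and $p-1$ copies if it is odd. Their vertices are the \emph{outer} vertices. In each such copy, add the edge $(x,x',z)$ whenever $xx'$ is an edge of $X_S(z)$ and all colours of $z$ lie in $S'$. The resulting $r$-graph $H$ is simple.

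\subsection{The reductions}

\begin{lemma}\label{lem:forward}
$\phom H\le\pcsp\cS$.
\end{lemma}

\begin{proof}
We may assume that the input $G$ has no isolated vertices. Compute the union $O$ of the supports of its null functions. A null function acts on the homomorphisms $G\to H$ by being added to the $a$-coordinates of the inner images. This is an action of a $p$-group, so only the fixed homomorphisms count. These are the ones that send $O$ to outer vertices.

On the other hand, $H$ has a null function equal to $1$ and $-1$ on the left and right outer vertices, and to $0$ on the inner ones. Pulling it back shows that only vertices of $O$ can have outer images. So we need to count the homomorphisms under which exactly $O$ goes to outer vertices.

There are none unless every edge has $0$ or $2$ entries in $O$. Let $G'$ be induced on the complement of $O$. The remaining edges form a graph $F$ on $O$, each of whose edges \emph{carries} $r-2$ vertices of $G'$.

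Summing over the $a$-coordinates gives zero if $G'$ has a nonzero null function, and a factor $1$ otherwise. Summing over the $y$-coordinates gives zero unless every component of $G'$ selects a colour. In that case we may fix these colours, and the factor is again $1$.

Let $F'$ be a component of $F$, and let $S_0$ be the set of colours it carries. For fixed images of $G'$, it can be mapped to a copy indexed by $S'\sse S$ only if $S_0\sse S'$. The number of ways to do so is then independent of $S'$. The alternating sum over $S'$ vanishes unless $S=S_0$. So we may map $F'$ to a single copy of $X_{S_0}$.

If $S_0=\{i,i+k\}$ is a pinning set, then every vertex of colour $i$ carried by $F'$ is forced to have label $k$ and $c=0$. If some vertex of $G'$ is not forced by any component, then its $c$-coordinate is free and the answer is zero. Otherwise all labels are determined, and we check that they are consistent and distinct where required. The count is now a product over the components $F'$. For a pinning set the factor is at most $2$ and is found directly. For any other set it is zero if some edge carries two colours, and is $\hom(F',X)$ otherwise.
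\end{proof}

\begin{lemma}\label{lem:backward}
$\pcsp\cS\le\phom H$.
\end{lemma}

\begin{proof}
Let $F$ be the coloured bipartite graph built above from a connected instance. It uses at least three colours, so its set of colours is not a pinning set. Start with the vertices of $F$ and disjoint copies of $G_0,\dots,G_{m-1}$. Call the $T$-coordinate of a vertex of $G_i$ its label, represented in $\{1,\dots,q\}$.

For each edge $xx'$ of $F$ of colour $i$, add an edge $(x,x',z)$, where $z$ consists of $r-2$ vertices of $G_i$ with distinct labels. For each vertex $w$ of $G_i$ with label $k$, choose vertices $z_1,\dots,z_{r-2}$ of $G_{i+k}$ with distinct labels other than $k$. Add three new vertices $x,x_0,x_1$ and the edges
\[
(x,x_0,z_1,z_2,\dots,z_{r-2}),\qquad(x,x_1,w,z_2,\dots,z_{r-2}).
\]
Call the result $G$, and follow the computation in Lemma~\ref{lem:forward}.

Null functions vanish on every $G_i$. The other vertices form a bipartite graph, so they make up the set $O$. Each $G_i$ selects $i$. The path $x_0xx_1$ carries the pinning set $\{i,i+k\}$ and forces $w$ to receive its own label. It contributes a factor $1$, since $x,x_0,x_1$ must go to $u,v_0,v_1$. All conditions on distinct labels hold by construction. Hence $\hom(G,H)\equiv\hom(F,X)\pmod p$.
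\end{proof}

Lemmas~\ref{lem:forward} and~\ref{lem:backward} prove Theorem~\ref{the:universal}.

\end{document}
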